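# STATISTICS OF EXTREMES WITHOUT A DOMAIN OF ATTRACTION

Claude

*Autonomous unpublished manuscript*

We determine when a tail can be extrapolated beyond the sample. For every distribution with stochastically compact maxima whose partial limit laws are continuous and have connected supports, the limiting minimax risk of extreme quantile estimation equals the value of a Poisson experiment built from these laws. One back-testing procedure reaches any prescribed risk level above this value without knowing the laws. Exact consistency is more restrictive. For the excess distribution at the edge of the sample it is possible if and only if the Fisher–Tippett–Gnedenko condition holds. For the quantile of order $1-1/n$ it is impossible, even under regular variation.

**1. Background and outline of main results.** Let $X_1,\ldots,X_n$ be independent observations from a continuous d.f. $F$, with order statistics $X_{n,1}>\cdots>X_{n,n}$. The statistics of extremes deals with the part of $F$ that the sample barely reaches or misses altogether, such as the quantile of order $1-p/n$ for a fixed, possibly very small, $p>0$. Such extrapolation is usually justified by the Fisher–Tippett–Gnedenko condition: for some $a_n>0$, $b_n$ and $\gamma\in\mathbb R$,

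$$F^n(a_nx+b_n)\to\exp\{-(1+\gamma x)_+^{-1/\gamma}\}\qquad\text{as }n\to\infty.\tag{1.1}$$

By Balkema and de Haan [1] and Pickands [22], this is equivalent to the convergence of the rescaled excess distributions to a generalized Pareto law.

Within (1.1) much is known. Optimal rates for estimating $\gamma>0$ were found by Hall and Welsh [15] and Drees [12]. Data-driven thresholds attain them up to iterated logarithms [4, 9, 18]; see [3] for a survey of threshold selection.

Less is known about the role of the condition itself. Grama and Spokoiny [14] proposed to estimate the excess d.f. whether or not it has a limit. They proved an oracle inequality for tails accompanied by a Pareto law with a moving index. Their thresholds $\tau_n$ satisfy $n(1-F(\tau_n))\to\infty$ and so remain inside the sample. Max-semistable tails form another tractable class outside (1.1), see [7, 8]. On the negative side, no estimator of the density of $X_{n,1}$ is consistent for all $F$ (Beirlant and Devroye [2]), and the same is true of $1-F(X_{n,1})$ (Mossel and Ohannessian [20]). The latter authors ask, in the discrete setting, for a characterization of the learnable families.

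This leaves two basic questions. Which tails can be extrapolated? Is (1.1) needed for it?

We answer both for the class $\mathcal F$ of d.f.'s whose maxima are stochastically compact (de Haan and Ridder [11]) and whose subsequential limit laws are continuous with connected supports. Let $K(F)$ be the set of types of these limit laws. The *domain* $\mathcal D(F)$ consists of all $G\in\mathcal F$ with $K(G)=K(F)$. When $K(F)$ is a single point, $\mathcal D(F)$ is a classical domain of attraction. In general $K(F)$ may be infinite dimensional.

For an estimator $T=\{T_n\}$ of the quantile of order $1-p/n$, consider the risk

$$\rho_n(T,F)=\mathbf E_F\min\Big\{1,\Big|\log\frac{n(1-F(T_n))}{p}\Big|\Big\}.\tag{1.2}$$

Our first result (Corollary 4.3) is that for every $F\in\mathcal F$,

$$\inf_T\ \sup_{G\in\mathcal D(F)}\ \limsup_{n\to\infty}\rho_n(T,G)=R(K(F)).\tag{1.3}$$

Here $R(K)$ is the equivariant minimax risk in a Poisson experiment with parameter set $K$. The infimum is over all estimators, including those designed for the given domain, and $G$ does not vary with $n$.

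Knowledge of the domain is not needed. For each $c>0$ we construct one estimator $\widehat T$ such that

$$\limsup_{n\to\infty}\rho_n(\widehat T,F)\le c\qquad\text{for every }F\in\mathcal F\text{ with }R(K(F))<c,\tag{1.4}$$

see Theorem 4.1. Hence there is a largest union of domains on which the limiting risk can be made arbitrarily small, namely $\{F:R(K(F))=0\}$. It contains the domains of attraction with $\gamma\ge-1/2$, the accompanying Pareto tails with index bounded away from $0$ and $\infty$, and log-periodic and almost periodic power tails. It even contains tails that encode an arbitrary binary sequence.

If the error is required to tend to zero, the picture changes in two ways.

First, the excess distribution over the quantile of order $1-1/n$ can be estimated consistently up to scale on $\mathcal D(F)$ *if and only if* $F$ satisfies (1.1) (Theorem 4.4). This is a converse of Pickands' consistency theorem [22]: the extreme value condition is necessary, and a moving Pareto index cannot be followed to the edge of the sample.

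Second, the quantile itself cannot be estimated consistently on any domain (Theorem 4.5). Suppose an estimator is consistent for all tails that are eventually exactly Pareto. Then, for some von Mises d.f., it underestimates the quantile by a factor tending to infinity along a subsequence. In particular, when $R(K(F))=0$ the infimum in (1.3) is not attained.

Several tools are borrowed. Poisson limits of the upper order statistics were used by Weissman [25] and Janssen and Marohn [16], and equivariant inference with a fixed number of them was developed under (1.1) by Müller and Wang [21]. The minimax duality is classical [17]. The selection rule adapts Gold's identification by enumeration [13]. The lower bounds use the superefficiency mechanism of Lepski [19] and Brown and Low [6], and the concatenation of orbits familiar from dynamical systems [5].

The results are asymptotic and give no rates. The adaptive procedure establishes what is attainable and is not tuned for practical use.

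Sections 2 and 3 construct the estimators and the selection rule. The main results are in Section 4, and Section 5 decides when $R(K)=0$ in examples. The lower bounds are proved in Section 6 and the auxiliary statements in Section 7.

**2. Construction of the estimators.** Throughout, d.f.'s are continuous and strictly increasing on an interval that carries all their mass. Put $\Lambda_F=-\log(1-F)$. By the *quantile function* of $F$ we mean

$$h(s)=F^{-1}(1-e^{-s}),\qquad s>0.$$

Thus $X_i=h(E_i)$ with i.i.d. standard exponential $E_i$. Every continuous strictly increasing function on $(0,\infty)$ is the quantile function of such a d.f.

2.1. *Shapes and domains.* Let $\mathcal G$ be the set of continuous strictly increasing $g:\mathbb R\to\mathbb R$ with $g(0)=0$ and $g(-1)=-1$. We use the metric

$$d(f,g)=\sum_{M\ge1}2^{-M}\min\Big\{1,\sup_{|u|\le M}|f(u)-g(u)|\Big\}.$$

The pseudometric $d^-$ is defined in the same way with suprema over $[-M,0]$. The *shape* at $s$ of a continuous strictly increasing function $f$ is

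$$f^s(u)=\frac{f(s+u)-f(s)}{f(s)-f(s-1)},\qquad u\in\mathbb R.$$

When forming shapes of a quantile function, we redefine it to have slope one on $(-\infty,1]$. This affects no limit. The map $(s,g)\mapsto g^s$ is a continuous flow on $\mathcal G$.

Let $\mathcal F$ be the class of $F$ for which $\{h^s:s\ge0\}$ is relatively compact in $\mathcal G$. Let $K=K(F)$ be the set of limit points of $h^s$ as $s\to\infty$. Like any limit set of a relatively compact orbit, $K$ is nonempty, compact and connected, and

$$g^s\in K\quad(g\in K,\ s\in\mathbb R),\qquad d(h^s,K)\to0\quad\text{as }s\to\infty.\tag{2.1}$$

The variables $E_{n,1}-\log n$ converge in law to a Gumbel variable $\xi_1$. By convergence of types, the subsequential limit laws of the normalized maxima are therefore the affine images of the laws of $g(\xi_1)$, $g\in K$. So these definitions agree with those of Section 1.

Condition (1.1) holds if and only if $F\in\mathcal F$ and $K(F)=\{g_\gamma\}$, where

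$$g_\gamma(u)=\frac{e^{\gamma u}-1}{1-e^{-\gamma}},\qquad g_0(u)=u,$$

see [10], Theorem 1.1.6. By the Arzelà–Ascoli theorem, $\mathcal F$ also contains every $F$ with density $F'$ for which $\alpha_F(x)=(1-F(x))/(xF'(x))$ eventually lies between two positive constants.

2.2. *The limit experiment.* We allow a more general loss than (1.2). Fix $q\ge1$ and a continuous function $w:[-\infty,\infty]^q\to[0,1]$. For a possibly randomized estimator $T_n$ with values in $\mathbb R^q$, put

$$\rho_n(T,F)=\mathbf E_F\,w(\Lambda_F(T_n)-\log n).$$

Scalar operations act on vectors coordinatewise. The risk (1.2) corresponds to $q=1$ and $w(v)=\min\{1,|v+\log p|\}$. Taking $q>1$ covers the joint estimation of several quantiles.

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a standard Poisson process and $\xi_i=-\log\Gamma_i$. In the limit experiment with parameter $g\in\mathcal G$ one observes

$$Y=(Y_i)_{i\ge1},\qquad Y_i=g(\xi_i),$$

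up to an unknown location and scale. Accordingly, a *rule* is a map

$$\varphi(Y)=Y_2+(Y_1-Y_2)\psi(Z),\qquad Z_i=\frac{Y_i-Y_2}{Y_1-Y_2},$$

where $\psi$ is measurable, takes values in $\mathbb R^q$ and may be randomized. Its risk is

$$r(\varphi,g)=\mathbf E\,w\big(g^{-1}(\varphi(Y))\big),$$

where $g^{-1}=-\infty$ below the range of $g$ and $g^{-1}=+\infty$ above it. For compact $K\subset\mathcal G$ define

$$R(K)=\sup_\pi\ \inf_\varphi\int r(\varphi,g)\,\pi(dg),\tag{2.2}$$

the supremum being over probability measures on $K$.

Call a rule *polynomial* if the coordinates of $\psi$ are polynomials with rational coefficients in finitely many $Z_i$. Let $\Phi$ be the countable set of finite mixtures of polynomial rules with rational probabilities. A rule in $\Phi$ involves only $Y_1,\ldots,Y_k$ for some $k$. It becomes an estimator when applied to the $k$ upper order statistics of a sample. By Lemma 7.1, $r(\varphi,\cdot)$ is continuous on $\mathcal G$ for $\varphi\in\Phi$, and

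$$R(K)=\inf_{\varphi\in\Phi}\ \max_{g\in K}r(\varphi,g).\tag{2.3}$$

**3. Adaptive selection of the rule and of the location of the tail.** The set $K(F)$ is unknown, but the shapes $h^s$ with $s$ well below $\log n$ can be estimated accurately. So we can check how a rule would have performed at smaller sample sizes. We choose a rule together with a location from which on it has always performed well.

3.1. *The back-test.* Let $m=\lfloor\sqrt n\rfloor$, and let $X_{m,1}>\cdots>X_{m,m}$ be the order statistics of the first $m$ observations. Let $\widehat h$ be the piecewise linear function with $\widehat h(\log(m/j))=X_{m,j}$, $j=1,\ldots,m$, and with slope one outside $[0,\log m]$. Enumerate $\Phi\times\mathbb N$ as $(\varphi_i,t_i)$, $i\ge1$, and put

$$S_{n,i}=\max\big\{r(\varphi_i,\widehat h^{\,s}):\ t_i\le s\le\tfrac14\log m\big\},\qquad\max\varnothing=0.$$

3.2. *The adaptive procedure.* The only tuning parameter is the desired risk level $c>0$.

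**Step 1** Let $\widehat\imath$ be the smallest $i$ with $S_{n,i}\le c$. It exists because $t_i$ can be arbitrarily large.

**Step 2** Let $\widehat T_n$ be the rule $\varphi_{\widehat\imath}$ applied to the upper order statistics of $X_{m+1},\ldots,X_n$. If there are too few observations for this rule, put $\widehat T_n=0$.

**4. Main results.**

4.1. *Oracle property of the adaptive estimator.*

THEOREM 4.1. *For every $F\in\mathcal F$ with $R(K(F))<c$,*
$$\limsup_{n\to\infty}\rho_n(\widehat T,F)\le c.$$

PROOF. Write $\bar r(\varphi)=\max_{g\in K}r(\varphi,g)$. By (2.1) and continuity,

$$\limsup_{s\to\infty}r(\varphi,h^s)=\bar r(\varphi),\qquad\varphi\in\Phi.\tag{4.1}$$

The closure of $\{h^s:s\ge0\}$ is compact. Hence, by Lemma 7.3, for each $\varphi\in\Phi$ and $\eta>0$ and all sufficiently large $t$,

$$\mathbf P_F\Big(\sup_{t\le s\le\frac14\log m}|r(\varphi,\widehat h^{\,s})-r(\varphi,h^s)|>\eta\Big)\to0\qquad\text{as }n\to\infty.\tag{4.2}$$

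By (2.3) some $\varphi\in\Phi$ has $\bar r(\varphi)<c$. By (4.1) and (4.2), if $t$ is large enough, the pair $(\varphi,t)=(\varphi_{i^*},t_{i^*})$ satisfies $\mathbf P_F(S_{n,i^*}\le c)\to1$.

If $\bar r(\varphi_i)>c$, then for some $\eta>0$ there are arbitrarily large $s$ with $r(\varphi_i,h^s)>c+\eta$. Thus (4.2) gives $\mathbf P_F(S_{n,i}>c)\to1$. It follows that, with probability tending to one, $\widehat\imath$ belongs to the finite set $\{i\le i^*:\bar r(\varphi_i)\le c\}$.

The index $\widehat\imath$ is independent of $X_{m+1},\ldots,X_n$. By Lemma 7.2 and (4.1), each rule in this finite set has risk at most $c+o(1)$ when applied to these observations. □

4.2. *The exact limiting risk.* The next theorem shows that no estimator does better. It is proved in Section 6.1.

THEOREM 4.2. *Let $F\in\mathcal F$. For every estimator $T$ there is $G\in\mathcal D(F)$ such that*
$$\limsup_{n\to\infty}\rho_n(T,G)\ge R(K(F)).$$

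COROLLARY 4.3. *The identity (1.3) holds for every $F\in\mathcal F$ and every loss $w$. For the risk (1.2) the following are equivalent.*

(i) *For every $c>0$ some estimator has limiting risk at most $c$ throughout $\mathcal D(F)$.*

(ii) *For every $c>0$ the estimator $\widehat T$ has this property.*

(iii) *There is a rule $\varphi$ such that $\varphi(Y)=g(-\log p)$ almost surely, for every $g\in K(F)$.*

PROOF. Theorems 4.1 and 4.2 give (1.3) and show that (i) and (ii) are both equivalent to $R(K)=0$. Clearly (iii) implies $R(K)=0$. If $R(K)=0$, choose by (2.3) rules $\varphi_j$ with $\max_K r(\varphi_j,\cdot)\le2^{-j}$. Their losses are almost surely summable, so $\varphi_j(Y)\to g(-\log p)$ almost surely for every $g\in K$. The limit, replaced by $Y_2$ where it does not exist, is the required rule. □

Thus a tail can be extrapolated with arbitrarily small limiting risk exactly when the limiting point process determines its own quantile.

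4.3. *Consistency.* Put

$$e_n(u,F)=\frac{h(\log n+u)-h(\log n)}{h(\log n+1)-h(\log n)},\qquad u>0.$$

Up to scale, this is the quantile function of the excess over the threshold $F^{-1}(1-1/n)$.

THEOREM 4.4. *For $F\in\mathcal F$ the following are equivalent.*

(i) *There are estimators $\widehat e_n(u)$ such that $\widehat e_n(u)-e_n(u,G)\to0$ in $\mathbf P_G$-probability, for all $u>0$ and all $G\in\mathcal D(F)$.*

(ii) *$F$ satisfies the Fisher–Tippett–Gnedenko condition (1.1).*

Under (ii), Pickands' estimator $\widehat\gamma_n$ with $k=\lfloor\sqrt n\rfloor$ is consistent ([10], Theorem 3.3.1). So $\widehat e_n(u)=g_{\widehat\gamma_n}(u)/g_{\widehat\gamma_n}(1)$ works on all domains of attraction at once. The implication from (i) to (ii) is proved in Section 6.3.

Let $\mathcal X$ be the set of increasing piecewise linear bijections $\chi$ of $(0,\infty)$ with $\chi'(s)\to1$. Let $F_\chi$ have quantile function $h\circ\chi$. If $F\in\mathcal F$, equicontinuity gives $d((h\circ\chi)^s,h^{\chi(s)})\to0$, so $F_\chi\in\mathcal D(F)$. Let $\mathcal X_0$ be the set of $\chi\in\mathcal X$ with $\chi'=1$ eventually. For $\chi\in\mathcal X_0$, the tail $1-F_\chi$ is eventually a constant multiple of $1-F$.

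THEOREM 4.5. *Fix $F$ and $p>0$. Suppose that $n(1-G(T_n))\to p$ in $\mathbf P_G$-probability for all $G=F_\chi$ with $\chi\in\mathcal X_0$. Then there are $\chi\in\mathcal X$ and $n_j\to\infty$ such that, for $G=F_\chi$,*
$$n_j(1-G(T_{n_j}))\to\infty\qquad\text{in }\mathbf P_G\text{-probability}.$$
*In particular, for every $F\in\mathcal F$, no estimator satisfies $\rho_n(T,G)\to0$ for all $G\in\mathcal D(F)$, where $\rho_n$ is the risk (1.2).*

The proof is in Section 6.2.

REMARK 4.6. If $F$ is Pareto with index $\gamma$, every $F_\chi$ satisfies the von Mises condition $\alpha_{F_\chi}(x)\to\gamma$. So the theorem applies to Weissman's estimator with any threshold rule, and to any bias correction of it, provided the estimator is consistent on eventually Pareto tails. By contrast, $n(1-G(X_{n,1}))$ is bounded in probability for every $G$.

The theorem also rules out consistent estimation of $G^n$ in the Kolmogorov distance on any domain, since the $e^{-p}$-quantile of such an estimator would be a consistent $T_n$. Neither the presence nor the absence of (1.1) changes this.

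**5. Computation of the limiting risk.** In this section the risk is (1.2), with any $p>0$. For $f=b+ag$, where $a>0$ and $g\in K$, put $\mu_f(x)=\exp(-f^{-1}(x))$. Let $\mathcal L$ be the set of these functions. The partial limit laws of the maxima are exactly the d.f.'s $e^{-\mu}$, $\mu\in\mathcal L$.

We identify $\mu_f$ with the measure giving mass $\mu_f(x)$ to $(x,\infty)$. It is the intensity of the Poisson process $\{f(\xi_i)\}$. By (2.1), $\mathcal L$ is closed under multiplication by positive constants.

PROPOSITION 5.1. (i) *Suppose that no two distinct $\mu,\nu\in\mathcal L$ have a common lower endpoint $x_*\ge-\infty$ and satisfy*
$$|\mu(x)-\nu(x)|=O\big(\sqrt{\mu(x)\log\log\mu(x)}\big)\qquad\text{as }x\downarrow x_*.\tag{5.1}$$
*Then $R(K)=0$.*

(ii) *If two distinct $\mu,\nu\in\mathcal L$ satisfy $\int(\sqrt{d\mu}-\sqrt{d\nu})^2<\infty$, then $R(K)>0$.*

PROOF. (i) Let $g$ have prior $\pi$ and put $f=(g-Y_2)/(Y_1-Y_2)$. Then $\mu=\mu_f$ satisfies $\mu(Z_i)=\Gamma_i$. Let $\nu$ be a conditionally independent copy of $\mu$ given $Z$, so that $(\nu,Z)$ and $(\mu,Z)$ have the same law.

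Almost surely, $Z_i$ decreases to the lower endpoint of both $\mu$ and $\nu$. By the law of the iterated logarithm, both $\mu(Z_i)$ and $\nu(Z_i)$ equal $i+O(\sqrt{i\log\log i})$. Monotonicity between consecutive $Z_i$ gives (5.1), so $\mu=\nu$ almost surely.

Hence $f$ is almost surely a measurable function of $Z$. The rule $Y_2+(Y_1-Y_2)f(-\log p)=g(-\log p)$ has Bayes risk zero.

(ii) Choose $x_0$ with $0<\mu(x_0)<\infty$ and $\mu(x_0)\ne\nu(x_0)$. Multiplying both measures by a constant, we may assume $\mu(x_0)=p$. The function $w(-\log\mu(x))+w(-\log\nu(x))$ is continuous and positive on $[-\infty,\infty]$, so it is at least some $\eta>0$.

The Poisson laws $P_\mu$ and $P_\nu$ have Hellinger affinity $\exp\{-\frac12\int(\sqrt{d\mu}-\sqrt{d\nu})^2\}>0$. (See [23], Section 3.2, for finite intensities; the general case follows by factorizing over a countable partition.) By equivariance, the risks of any rule at the shapes underlying $\mu$ and $\nu$ add up to at least $\eta\int dP_\mu\wedge dP_\nu>0$. □

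5.1. *Accompanying generalized Pareto tails.* Suppose that $K=\{g_\gamma:\gamma_1\le\gamma\le\gamma_2\}$. This covers (1.1). It also covers the accompanying Pareto tails of [14] whose index $\theta_t$ stays in a compact subset of $(0,\infty)$, since there $h(s+u)/h(s)-\exp(\theta_{h(s)}u)\to0$ locally uniformly in $u\ge0$. We claim that

$$R(K)=0\qquad\text{if and only if}\qquad\gamma_1\ge-\tfrac12.$$

The boundary $-1/2$ is familiar from likelihood theory [24].

According to the sign of $\gamma$, the elements of $\mathcal L$ have the form $C(x-x_*)^{-1/\gamma}$, $Ce^{-x/a}$ or $\{C(x^*-x)\}_+^{-1/\gamma}$. Two distinct elements are asymptotically equivalent at a common lower endpoint only if $\gamma<0$ and they differ in $x^*$ alone. In that case $|\mu-\nu|\asymp\mu^{1+\gamma}$, which violates (5.1) when $\gamma>-1/2$. When $\gamma<-1/2$, the Hellinger integral of such a pair converges, because $\int_1^\infty y^{-1/\gamma-3}dy<\infty$.

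It remains to exclude that the two copies in the proof of Proposition 5.1(i) have $\gamma=-1/2$ and different $x^*$. Then $\sqrt{\mu(Z_i)}-\sqrt{\nu(Z_i)}$ would be a nonzero constant. However, $\sqrt{\Gamma_i}-\sqrt i$ differs from $(\Gamma_i-i)/(2\sqrt i)$ by a term of mean absolute value at most $i^{-1/2}$. The correlations of $\Gamma_{2^j}$ and $\Gamma_{2^l}$ are $2^{-|j-l|/2}$. By Chebyshev's inequality and the Borel–Cantelli lemma,
$$J^{-1}\sum_{j\le J}\big(\sqrt{\Gamma_{2^j}}-2^{j/2}\big)\to0$$
almost surely as $J$ runs through the squares. This holds for both copies, so the constant is zero.

5.2. *Almost periodic tails.* Let
$$1-F(x)=x^{-\alpha}\ell(x)\exp V(\log x),$$
where $\alpha>0$, $\ell$ is slowly varying and $V$ is almost periodic in Bohr's sense. Assume that $\alpha_F$ eventually lies between two positive constants. Periodic $V$ gives max-semistable limits.

The translates of $V$ are relatively compact in the uniform norm. Hence every element of $\mathcal L$ has the form $C(x-x_*)^{-\alpha}\exp\widetilde V(\log(x-x_*))$ with $\widetilde V$ almost periodic. If two of them satisfy (5.1), their log-ratio is an almost periodic function of $\log(x-x_*)$ tending to zero at $-\infty$. It therefore vanishes, and $R(K)=0$.

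5.3. *Tails that encode an arbitrary sequence.* Let $b\in C^1(\mathbb R)$ be positive on $(0,2)$ and zero elsewhere, and let $\beta>2$. For $\omega\in\{0,1\}^{\mathbb Z}$ put

$$z_i=\sum_{l\ge0}\beta^{-l}\omega_{i+l},\qquad V_\omega(y)=\varepsilon\sum_{i\in\mathbb Z}(1+z_i)\,b(y-2i),$$

with $\varepsilon>0$ so small that $|V_\omega'|\le1/2$ for all $\omega$. Let $1-F(e^y)=\exp(-y+V_{\omega^*}(y))$, $y\ge0$, where the positive half of $\omega^*$ contains every finite binary word. Then $\mathcal L$ consists of all functions
$$C(x-x_*)^{-1}\exp V_\omega(\log(x-x_*)-y_0),$$
with no restriction on $\omega$. We claim that $R(K)=0$ if $2<\beta<e$, and $R(K)>0$ if $\beta>e$.

Suppose that two distinct elements satisfy (5.1). Evaluating their log-ratio at the zeros of each $V$ shows that the constants $C$ agree and that the phases $y_0$ agree modulo 2. After a shift they differ only through sequences $\omega\ne\omega'$.

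Whenever $\omega_i\ne\omega_i'$ we have $|z_i-z_i'|\ge1-1/(\beta-1)>0$. Since the log-ratio tends to zero, there is a first index of disagreement. Below it, $|z_i-z_i'|\asymp\beta^i$. On the $i$th block $\mu\asymp e^{-2i}$, so at the block centres $|\mu-\nu|\asymp\mu^{1-(\log\beta)/2}$. This contradicts (5.1) if $\beta<e$.

For $\beta>e$, take $\omega\equiv0$ and let $\omega'$ have a single 1 at the origin. The Hellinger integral is at most a constant times $\sum_{i\le0}e^{-2i}\beta^{2i}<\infty$.

**6. Proofs of the lower bounds.** Let $H$ be continuous and strictly increasing on $(0,t]$, $t\ge2$. For $f\in\mathcal G$ and $\lambda>0$, to *continue $H$ by $(f,\lambda)$ for a time $\tau$* means to put

$$H(t+v)=H(t)+\lambda\{H(t)-H(t-1)\}f(v),\qquad0\le v\le\tau.$$

6.1. *Proof of Theorem 4.2.* A real sample contains its lower part, which the limit experiment does not describe and which might reveal the shape at the top. The main point is to simulate this lower part from the limit data.

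PROPOSITION 6.1. *Fix $F\in\mathcal F$, an estimator $T$, $\varepsilon\in(0,1)$, $s_0\ge0$, and a continuous strictly increasing $H$ on $(0,t_0]$, $t_0\ge2$. One can continue $H$ by $(h^{s_0},1)$ for a time $\tau\ge1/\varepsilon$, and then by $(f,\lambda)$ for a time $L\ge1/\varepsilon$, where $f\in K$ and $|\lambda-1|\le\varepsilon$, so that:*

(a) *the shapes $h^{s_0+v}$, $1/\varepsilon\le v\le\tau-1/\varepsilon$, come within $\varepsilon$ of every point of $K$;*

(b) *$d^-(h^{s_0+\tau},f)\le3\varepsilon$;*

(c) *for some $n\ge1/\varepsilon$, every $G$ whose quantile function extends the continued $H$ satisfies $\rho_n(T,G)\ge R(K)-3\varepsilon$.*

PROOF. Let $g_1,\ldots,g_J\in K$ be an $\varepsilon$-net of $K$. For each $l$ choose $\tau_l\ge1/\varepsilon$ such that (a) holds with $\tau=\tau_l$ and $d(h^{s_0+\tau_l},g_l)\le\varepsilon$. Let $H_l$ be $H$ continued by $(h^{s_0},1)$ up to $t_l=t_0+\tau_l$. Put
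$$B_l=H_l(t_l),\qquad A_l=H_l(t_l)-H_l(t_l-1).$$

By Lemma 7.1 some prior $\pi$ attains the supremum in (2.2). Let $g\sim\pi$ be independent of $(\Gamma_i)$, and $Y_i=g(\xi_i)$. For a large integer $k$ define

$$\sigma=\xi_k,\qquad\Delta=Y_k-Y_{\lceil ke\rceil},\qquad\lambda=\frac{g(\sigma)-g(\sigma-1)}{\Delta},$$

$$\widehat g(u)=\frac{Y_{\lceil ke^{-u}\rceil}-Y_k}{\Delta}=\lambda\,g^\sigma\big(\xi_{\lceil ke^{-u}\rceil}-\sigma\big),\qquad u\le0.$$

Let $I$ be the first index minimizing $d^-(\widehat g,g_l)$. We have $\Gamma_i/i\to1$ and $g^\sigma\in K$, and $K$ is equicontinuous on compact intervals. Hence $\lambda\to1$ and $d^-(\widehat g,g^\sigma)\to0$ almost surely as $k\to\infty$. So the event

$$\Omega_k=\{|\lambda-1|\le\varepsilon,\ d^-(g^\sigma,g_I)\le2\varepsilon\}$$

has probability tending to one.

All these quantities are functions of $\vartheta=(g,(\Gamma_i)_{i\ge k})$. Let $H_\vartheta$ be $H_I$ continued by $(g^\sigma,\lambda)$ for all time, and let $G_\vartheta$ be the corresponding d.f. With the affine map $\mathcal A(y)=B_I+A_I(y-Y_k)/\Delta$ we have

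$$H_\vartheta(t_I+v)=\mathcal A(g(\sigma+v)),\qquad v\ge0.\tag{6.1}$$

Given $\vartheta$, the points $\Gamma_1,\ldots,\Gamma_{k-1}$ are the order statistics of a uniform sample on $(0,\Gamma_k)$. Therefore $\mathcal A(Y_1),\ldots,\mathcal A(Y_{k-1})$, taken in random order, are i.i.d. from $G_\vartheta$ conditioned to exceed $B_I$.

We now turn $T$ into a rule. Put $n_l=\lceil(k-k^{2/3})e^{t_l}\rceil$, and draw $n_I$ independent standard exponential variables $E_i$. Let $N$ be the number of them exceeding $t_I$. If $N\ge k$, return $Y_1$. Otherwise form a sample $\widetilde X$ as follows. If $E_i\le t_I$, put $\widetilde X_i=H_I(E_i)$. Fill the other $N$ positions by drawing without replacement from $\mathcal A(Y_1),\ldots,\mathcal A(Y_{k-1})$. Then return

$$\varphi(Y)=\mathcal A^{-1}\big(T_{n_I}(\widetilde X)\big).$$

The index $I$ and the sample $\widetilde X$ are unchanged by increasing affine transformations of $Y$. So $\varphi$ is a randomized rule, and its Bayes risk is at least $R(K)$.

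Given $\vartheta$, the variable $N$ is binomial with mean $\bar N=n_Ie^{-t_I}\in[k-k^{2/3},k-k^{2/3}+1]$. Thus $\mathbf P(N\ge k\mid\vartheta)\le k/(k^{2/3}-1)^2\to0$. Outside this event, $\widetilde X$ can be coupled to agree with an i.i.d. sample of size $n_I$ from $G_\vartheta$.

It remains to compare the losses. For $x\ge B_I$, (6.1) gives

$$\Lambda_{G_\vartheta}(x)-\log n_I=g^{-1}(\mathcal A^{-1}x)+\log(\Gamma_k/\bar N).$$

For $x<B_I$, both $\Lambda_{G_\vartheta}(x)-\log n_I$ and $g^{-1}(\mathcal A^{-1}x)$ are at most $-\log\min\{\bar N,\Gamma_k\}$. Now $\Gamma_k/\bar N\to1$, and $w$ is uniformly continuous on the compact space $[-\infty,\infty]^q$. So the two losses differ by $o(1)$ almost surely, uniformly in the decision. Consequently

$$\mathbf E\,\rho_{n_I}(T,G_\vartheta)\ge R(K)-o(1)\qquad\text{as }k\to\infty.$$

Fix $k$ large. Since risks lie in $[0,1]$, there is a value of $\vartheta$ in $\Omega_k$ with $\rho_{n_I}(T,G_\vartheta)\ge R(K)-2\varepsilon$. Take $\tau=\tau_I$, $f=g^\sigma$ and $n=n_I$. Then (a) and (b) hold.

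Finally, let the quantile function of $G$ agree with $H_\vartheta$ on $(0,t_I+L]$. Samples from $G$ and $G_\vartheta$ built from the same exponentials coincide with probability at least $1-ne^{-t_I-L}$. At each point, $\Lambda_G$ and $\Lambda_{G_\vartheta}$ are either equal or both at least $t_I+L$. So the two risks differ by at most $\varepsilon$ for large $L$, which proves (c). □

To prove the theorem, start with any element $f$ of $K$ on $(0,2]$ and apply the proposition successively with $\varepsilon_j=1/(j+1)$. The function available before stage $j$ ends with a piece of some $f\in K$, followed for a time $L$. As $f^L\in K$, we can choose the next $s_0\ge j$ with $d(h^{s_0},f^L)\le\varepsilon_j$.

By (a), (b) and Lemma 7.4, the resulting d.f. $G$ belongs to $\mathcal D(F)$. By (c), $\rho_{n_j}(T,G)\ge R(K)-3\varepsilon_j$ for some $n_j\to\infty$. □

6.2. *Proof of Theorem 4.5.* Let $G$ have quantile function $H$. Fix $\delta>0$, $j\ge1$ and $D\ge\delta j$. For $\log n>D$, let $\kappa_n\in\mathcal X_0$ have slope $1+1/j$ on $[\log n-D,\ \log n-D+\delta j]$ and slope one elsewhere. Let $G^{(n)}$ have quantile function $H\circ\kappa_n$. Then

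$$H(\kappa_n(s))=H(s+\delta),\qquad s\ge\log n-D+\delta j.\tag{6.2}$$

The density of $G^{(n)}$ with respect to $G$ equals one below $H(\log n-D)$ and is at most $e^\delta$ above it. By Lemma 7.5, for any events $A_n$ determined by $n$ observations,

$$\mathbf P_G(A_n)\to0\quad\text{implies}\quad\mathbf P_{G^{(n)}}(A_n)\to0.\tag{6.3}$$

We construct $\chi_j\in\mathcal X_0$ and $n_j$ recursively, starting from $\chi_1(s)=s$ and $n_0=2$. Apply the above to $G=F_{\chi_j}$ with $\delta=j$ and $D=j^2+j+|\log p|$. By assumption, the event
$$\Lambda_G(T_n)\le\log(n/p)+1$$
has $\mathbf P_G$-probability tending to one. By (6.3), so does its $\mathbf P_{G^{(n)}}$-probability. Since $\Lambda_{G^{(n)}}=\kappa_n^{-1}\circ\Lambda_G$, on this event

$$\Lambda_{G^{(n)}}(T_n)\le\log(n/p)+1-j.\tag{6.4}$$

Choose $n=n_j>1/p$ so large that (6.4) has probability at least $1-1/j$, and that $\log n-D$ exceeds both $2\log n_{j-1}$ and all breakpoints of $\chi_j$. Put $\chi_{j+1}=\chi_j\circ\kappa_{n_j}$.

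The $\chi_j$ converge to some $\chi\in\mathcal X$ that agrees with $\chi_{j+1}$ on $(0,2\log n_j]$. Samples of size $n_j$ from $F_\chi$ and $F_{\chi_{j+1}}$ can be coupled to coincide with probability at least $1-1/n_j$. Hence, under $F_\chi$,

$$n_j(1-F_\chi(T_{n_j}))\ge pe^{j-1}$$

with probability at least $1-1/j-1/n_j$. The last assertion follows because $F_\chi\in\mathcal D(F)$ for all $\chi\in\mathcal X$. □

6.3. *Proof of Theorem 4.4.* Assume (i). We show first that $K$ consists of generalized Pareto shapes, and then that it contains only one.

*Step 1.* Fix $u>0$ and put $\Psi(g)=g(u)/g(1)$. Suppose that $|\Psi(g^\delta)-\Psi(g)|=4\eta>0$ for some $g\in K$ and $\delta>0$. We repeat the recursion of Section 6.2 with this fixed $\delta$ and with $D=\delta j$.

At stage $j$, let $G=F_{\chi_j}\in\mathcal D(F)$ have quantile function $H$. There is a sequence of integers $n$ along which $H^{\log n}\to g$. Along it, (i) gives $\widehat e_n(u)\to\Psi(g)$ in probability under $G$, and hence under $G^{(n)}$ by (6.3). On the other hand, by (6.2),
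$$e_n(u,G^{(n)})=\Psi(H^{\log n+\delta})\to\Psi(g^\delta).$$
So we can choose an arbitrarily large $n_j$ at which the error under $G^{(n_j)}$ is at least $2\eta$ with probability at least $1-1/j$. As before, the limit $F_\chi\in\mathcal D(F)$ inherits these errors, contradicting (i).

Therefore, using (2.1), for each $g\in K$ there is a function $\psi$ such that

$$g(s+u)-g(s)=A(s)\psi(u),\qquad s\in\mathbb R,\ u\ge0,$$

where $A(s)=g(s+1)-g(s)$. This gives $A(s+v)=A(s)\{\psi(v+1)-\psi(v)\}$ for $v\ge0$, so by continuity $A(s)=A(0)e^{\gamma s}$ for some $\gamma$. It follows that $\psi(u+v)=\psi(u)+e^{\gamma u}\psi(v)$. For $\gamma=0$ this makes $\psi$ linear. For $\gamma\ne0$, symmetry in $u$ and $v$ makes $\psi(u)$ proportional to $e^{\gamma u}-1$. Thus $g=g_\gamma$.

Since $K$ is compact and connected and $g_\gamma(1)=e^\gamma$, we obtain $K=\{g_\gamma:\gamma_1\le\gamma\le\gamma_2\}$.

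*Step 2.* Suppose that $\gamma_1<\gamma_2$. Consider continuous piecewise linear functions $a:[0,\infty)\to[\gamma_1,\gamma_2]$ with $a'(s)\to0$ that take both values $\gamma_1$ and $\gamma_2$ at arbitrarily large times. Let $G_a$ have quantile function

$$H_a(s)=\int_0^s\exp\Big(\int_0^va(y)\,dy\Big)dv.$$

Then $d(H_a^s,g_{a(s)})\to0$, so $G_a\in\mathcal D(F)$. We construct such functions $a_j$, each equal to $\gamma_2$ on arbitrarily long intervals, starting from any $a_1$ of this kind.

Given $a_j$, put $D=j(\gamma_2-\gamma_1)$ and $L=j+3$. Let $t\to\infty$ through points such that $a_j=\gamma_2$ on $[t,t+D+L]$, and put $n=\lceil e^{t+D}\rceil$. Let $a_{j+1}$ agree with $a_j$ up to $t$, decrease with slope $-1/j$ on $[t,t+D]$, and equal $\gamma_1$ on $[t+D,t+D+L]$. Afterwards let it be any function of the required kind with slopes bounded by $1/j$ in absolute value. Then

$$e_n(2,G_{a_j})=1+e^{\gamma_2},\qquad e_n(2,G_{a_{j+1}})=1+e^{\gamma_1}.$$

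Put $b=H_{a_j}(t)$ and $b'=H_{a_{j+1}}(t+D+L)$. Since $a_{j+1}\le a_j$ up to time $t+D+L$, we have $b'\le H_{a_j}(t+D+L)$. After the change of variable $x\mapsto(x-b)/H_{a_j}'(t)$ and division by $e^{-t}$, the two densities on $[b,b']$ are positive continuous functions that do not depend on $t$. Their ratio is therefore bounded by a constant that does not depend on $t$.

Let $\eta=(e^{\gamma_2}-e^{\gamma_1})/2$ and $A_n=\{|\widehat e_n(2)-1-e^{\gamma_2}|>\eta\}$. By (i), $\mathbf P_{G_{a_j}}(A_n)\to0$. Lemma 7.5 gives $\mathbf P_{G_{a_{j+1}}}(A_n)\le2e^{-L}+o(1)$. Fix $t>2\log n_{j-1}$ so large that this is at most $1/j$ and $t\ge L$, and call the corresponding sample size $n_j$.

The limit $a$ of the $a_j$ agrees with $a_{j+1}$ on $[0,2\log n_j]$. It satisfies $a'\to0$ and takes both values $\gamma_1,\gamma_2$ at arbitrarily large times, so $G_a\in\mathcal D(F)$. Under $G_a$, the error of $\widehat e_{n_j}(2)$ is at least $\eta$ with probability at least $1-1/j-1/n_j$. This contradicts (i). Hence $\gamma_1=\gamma_2$, which is (1.1). □

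**7. Auxiliary statements.** The map $(g,x)\mapsto g^{-1}(x)$ is continuous from $\mathcal G\times\mathbb R$ to $[-\infty,\infty]$. Indeed, $g^{-1}(x)>u$ if and only if $x>g(u)$, and likewise for the reverse inequalities.

LEMMA 7.1. *For $\varphi\in\Phi$, the function $r(\varphi,\cdot)$ is continuous on $\mathcal G$. For compact $K$, (2.3) holds and the supremum in (2.2) is attained.*

PROOF. Continuity follows from bounded convergence. Let $c$ be the right-hand side of (2.3). Clearly $R(K)\le c$.

Allowing real mixing probabilities does not change $c$. So the convex hull of the risk functions of polynomial rules is disjoint from the open convex set $O=\{f\in C(K):\max f<c\}$. The Hahn–Banach and Riesz theorems give a nonzero signed measure $\pi$ separating them. Since $O$ is stable under subtraction of nonnegative functions, $\pi$ is nonnegative, and we normalize it to mass one. Then $\int r(\varphi,g)\pi(dg)\ge c$ for all polynomial rules.

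Under the law of $Z$ induced by $\pi$, any measurable $\psi$ is a limit in probability of continuous functions of finitely many coordinates. By the Weierstrass theorem it is also a limit in probability of rational polynomials. Bounded convergence extends the inequality to all nonrandomized rules, and Fubini's theorem to randomized ones. □

LEMMA 7.2. *Let $F\in\mathcal F$, $\varphi\in\Phi$ and $n'/n\to1$. Let $T_n$ be $\varphi$ applied to the upper order statistics of $n'$ observations. Then $\rho_n(T,F)-r(\varphi,h^{\log n})\to0$.*

PROOF. By compactness we may pass to a subsequence along which $h^{\log n}\to g$. If $\varphi$ uses $k$ observations, the vector $U_n=(E_{n',i}-\log n)_{i\le k}$ converges in law to $(\xi_i)_{i\le k}$. By equivariance, on the event $E_{n',k}>1$,

$$\Lambda_F(T_n)-\log n=(h^{\log n})^{-1}\big(\varphi(h^{\log n}(U_n))\big),$$

except in coordinates where both sides are at most $1-\log n$. The continuous mapping theorem gives $\rho_n(T,F)\to r(\varphi,g)$. Also $r(\varphi,h^{\log n})\to r(\varphi,g)$ by Lemma 7.1. □

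LEMMA 7.3. *Let $F\in\mathcal F$. For every $\eta>0$ there is $t$ such that*
$$\mathbf P_F\Big(\sup_{t\le s\le\frac14\log m}d(\widehat h^{\,s},h^s)>\eta\Big)\to0.$$

PROOF. Jointly in $j$, the $X_{m,j}$ are distributed as $h(\log(\Gamma_{m+1}/\Gamma_j))$. By the strong law of large numbers, $\log(\Gamma_{m+1}/\Gamma_j)-\log(m/j)\to0$ uniformly in $\sqrt m/2\le j\le m$. By monotonicity,

$$\widehat h(v)=h(v+\epsilon_n(v)),\qquad2\le v\le\tfrac12\log m,$$

where $\sup_v|\epsilon_n(v)|\to0$ in probability.

Choose $M\ge1$ with $2^{-M}<\eta/2$ and put $t=M+2$. For $|u|\le M$, $t\le s\le\frac14\log m$ and large $m$,

$$\widehat h^{\,s}(u)=\frac{h^s(u+\epsilon_n(s+u))-h^s(\epsilon_n(s))}{h^s(\epsilon_n(s))-h^s(-1+\epsilon_n(s-1))}.$$

The family $\{h^s\}$ is bounded and equicontinuous on compact intervals. So the right-hand side is uniformly close to $h^s(u)$. □

LEMMA 7.4. *Let $F\in\mathcal F$. Let $H$ be obtained by successive continuations by $(f_j,\lambda_j)$ for times $\tau_j$. Suppose that each $f_j$ either belongs to $K=K(F)$ or equals $h^{s_j}$, with $s_j\to\infty$ along the indices of the second kind. Assume that*
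$$\tau_j\to\infty,\qquad\lambda_j\to1,\qquad d^-(f_{j-1}^{\tau_{j-1}},f_j)\to0.$$
*Then the d.f. $G$ with quantile function $H$ belongs to $\mathcal F$, and $K(G)\subset K$. Equality holds if, for every $\varepsilon>0$, there are infinitely many $j$ such that the shapes $f_j^v$, $1/\varepsilon\le v\le\tau_j-1/\varepsilon$, come within $\varepsilon$ of every point of $K$.*

PROOF. Let the $j$th piece start at $t_j$. The shape $H^{t_j}$ equals $f_{j-1}^{\tau_{j-1}}$ on $[-\tau_{j-1},0]$ and $\lambda_jf_j$ on $[0,\tau_j]$. All $f_j$ lie in one compact set, so $d(H^{t_j},f_j)\to0$. By continuity of the flow, for every integer $M\ge1$,

$$\sup_{|v|\le M}d(H^{t_j+v},f_j^v)\to0.$$

For $M\le v\le\tau_j-M$, the shapes $H^{t_j+v}$ and $f_j^v$ agree on $[-M,M]$, so their distance is at most $2^{-M}$. Finally, $\sup_{v\ge-M}d(f_j^v,K)\to0$ by (2.1).

Since $M$ is arbitrary, $d(H^s,K)\to0$. As $K$ is compact and $s\mapsto H^s$ is continuous, $G\in\mathcal F$ and $K(G)\subset K$. Under the additional assumption, the bound $2^{-M}$ shows that every point of $K$ is a limit point of $H^s$. □

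LEMMA 7.5. *Let $b<b'\le\infty$. Suppose that $G'$ agrees with $G$ on $(-\infty,b]$ and has density at most $C$ with respect to $G$ on $(b,b']$. Then, for any event $A$ determined by $n$ observations and an independent randomization,*
$$\mathbf P_{G'}(A)\le n(1-G'(b'))+\exp\{C^2n(1-G(b))/2\}\,\mathbf P_G(A)^{1/2}.$$

PROOF. The first term bounds the probability that some observation exceeds $b'$. Let $\zeta$ be the density of $G'$ with respect to $G$ on $(-\infty,b']$, extended by zero. The remaining part of $\mathbf P_{G'}(A)$ equals $\mathbf E_G[1_A\prod_i\zeta(X_i)]$. Since $\mathbf E_G\zeta(X_1)^2\le1+C^2(1-G(b))$, the Cauchy–Schwarz inequality gives the result. □
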